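# Spherical clustering of concomitant extremes: an exact criterion, and a reward that needs no condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomichov and Ivanovs proved that, under an eigenvalue condition, spherical $k$-principal-components ($k$-pc) clustering places one centroid in each of $k$ disjoint groups of concomitant extremes. We replace their condition by a necessary and sufficient one. We show that theirs is conservative by a factor of order exactly $\log d$ in the worst case. We then remove the condition altogether: if each angle $y$ is weighted by $1/\|y\|_1$, the normalized indicators of the groups are optimal centroids in every block model. No other weighted inner-product reward always succeeds. For the weighted method we also prove an error bound for arbitrary angular laws, a rule for choosing $k$, and a sample size bound of optimal order.

## 1. Setting and previous results

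Let $\mathbb S=\{y\in\mathbb R^d_+:\|y\|_2=1\}$. A finite measure $H$ on $\mathbb S$ is *balanced* if $\int y_i\,dH=1$ for all $i$. Up to a constant factor, these are the angular measures of regularly varying vectors with unit Fréchet margins.

A *block model* is a finite measure $H$ together with a partition $I_1,\dots,I_k$ of $\{1,\dots,d\}$, $k\ge2$, such that $H$ is concentrated on the union of the faces
$$F_j=\{y\in\mathbb S: y_i=0\text{ for } i\notin I_j\}.$$
Put $\Sigma_j=\int_{F_j}yy^\top dH$, with eigenvalues $\lambda_1(\Sigma_j)\ge\lambda_2(\Sigma_j)\ge\cdots$, and let
$$a_j=\lambda_1(\Sigma_j),\qquad a=\min_j a_j .$$
A block $I_j$ is *irreducible* if the graph on $I_j$ defined by the positive entries of $\Sigma_j$ is connected. This means that the block does not split into asymptotically independent parts.

The $k$-pc method maximizes
$$V(x_1,\dots,x_m)=\int\max_l\,(x_l\cdot y)^2\,dH,\qquad x_l\in\mathbb S,$$
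with $m=k$. We say that it *succeeds* if some maximizer has one centroid in each face. The main theorem of [FI] is the following.

> **Theorem** [FI, Theorem 5.2]. If $a\ge\max_j\lambda_2(\Sigma_j)$, then $k$-pc succeeds.

For balanced $H$, they verify this condition when all blocks have size at most two. They also prove that spherical $k$-means succeeds when the block sizes are as equal as possible. Their Proposition 4.1 restates success as an optimization over all Borel partitions of $\mathbb S$.

To my knowledge, this theorem is still the best guarantee for spherical clustering in general block models. Related results address different questions:

- Janßen and Wan [JW] prove that empirical centroids converge to the population centroids.
- Deng, Tang and Bai [DTB] obtain order selection and convergence rates when $H$ has finitely many atoms and the clusters are those atoms.
- Avella Medina, Davis and Samorodnitsky [ADS] analyse spectral clustering for linear factor models.
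- Boulin et al. [BDLT] recover blocks by thresholding extremal correlations, assuming that all pairs within a block are asymptotically dependent.

## 2. New results

### The original method

Let $v_j(0)=0$ and
$$v_j(m)=\max_{x_1,\dots,x_m\in F_j}\int_{F_j}\max_l\,(x_l\cdot y)^2\,dH,\qquad b_j=v_j(2)-v_j(1).$$
These numbers depend only on block $j$. By the Perron–Frobenius theorem, $v_j(1)=a_j$.

**Theorem 1 (exact criterion).** *In every block model the following hold.*

*(a) For every $m$, some maximizer of $V$ has each of its centroids in a face, and*
$$\max V=\max_{m_1+\dots+m_k=m}\ \sum_j v_j(m_j).$$

*(b) $k$-pc succeeds if and only if*
$$\sum_jv_j(m_j)\le\sum_ja_j\quad\text{whenever } m_1+\dots+m_k=k.\tag{1}$$
*Every maximizer has one centroid in each face if and only if (1) is strict for all $(m_j)\ne(1,\dots,1)$.*

*(c) The condition $a\ge\max_jb_j$ is necessary for success, and for $k=2$ it is also sufficient. For every $k$, success follows from*
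$$a\ge\max_j\min\{\lambda_2(\Sigma_j),\tfrac32b_j\}.\tag{2}$$

Condition (2) contains the theorem of [FI], and it is within a factor $3/2$ of being necessary. No such statement holds for the eigenvalue condition alone. That condition reads $R\le1$, where $R=\max_j\lambda_2(\Sigma_j)/a$.

**Theorem 2 (the gap in the eigenvalue condition).** *Consider balanced block models.*

*(a) If $k$-pc succeeds, then $R\le17+2\log_2d$.*

*(b) For every $n\ge 1$ there is a model with $d=2n+1$ and two irreducible blocks in which $R\ge(\ln n)/128$, yet every maximizer has one centroid in each face.*

*(c) For a given partition, $k$-pc succeeds for all $H$ if and only if every block has size at most three.*

### Removing the condition

**Theorem 3.** *(a) In every balanced block model, the objective*
$$\int\max_{l\le k}\frac{(x_l\cdot y)^2}{\|y\|_1}\,dH\tag{3}$$
*has maximum $k$, attained at $x_j=\mathbf 1_{I_j}/\sqrt{|I_j|}$. If the blocks are irreducible, this maximizer is unique up to order.*

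*(b) Consider a reward $\rho(x,y)=h(y)\,r(x\cdot y)$, with $r$ continuous and strictly increasing on $[0,1]$. Assume that $h$ is positive and continuous in each dimension, and is unchanged by permuting coordinates or appending zeros. Normalize so that $r(0)=0$ and $r(1)=h(e_1)=1$.*

*Suppose that in every balanced model with two irreducible blocks, some maximizer of $\int\max_{l\le2}\rho(x_l,y)\,dH$ has one centroid in each face. Then $r(t)=t^2$ and $h(y)=1/\|y\|_1$.*

The normalization in (b) does not affect maximizers. The dissimilarities considered in [FI] all have $h\equiv1$, so each of them fails in some model.

### Inexact models and finite samples

Angular laws at a finite threshold are not block models, and neither are laws with overlapping faces. We therefore extend (3) to arbitrary laws.

Let $Q$ be any finite measure on the simplex $\{w\in\mathbb R^d_+:\|w\|_1=1\}$ with $q_i=\int w_i\,dQ>0$ for all $i$. Put $D=\operatorname{diag}(q_i)$, $q(I)=\sum_{i\in I}q_i$ and $A=\int ww^\top dQ$. For $x_l\in\mathbb S$ define
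$$W_Q(x_1,\dots,x_m)=\int\max_l\,(x_l\cdot D^{-1/2}w)^2\,dQ,\qquad \Delta_m=m-\max W_Q .$$
If $H$ is balanced and $Q$ is the image of $\|y\|_1H(dy)$ under $y\mapsto y/\|y\|_1$, then $D=\mathrm{Id}$ and $W_Q$ equals (3). The iteration of [FI] applies unchanged to the points $D^{-1/2}w$.

Fix any partition $I_1,\dots,I_k$. Its *leakage* is
$$\Phi=\sum_j\frac1{q(I_j)}\sum_{i\in I_j,\ i'\notin I_j}A_{ii'} .$$
Its *gap* $\gamma$ is the largest number in $[0,1]$ such that, for all $f\in\mathbb R^d$,
$$\sum_j\ \sum_{i<i'\text{ in }I_j}A_{ii'}(f_i-f_{i'})^2\ \ge\ \gamma\sum_j\min_{c\in\mathbb R}\sum_{i\in I_j}q_i(f_i-c)^2.\tag{4}$$
A block model has $\Phi=0$, and it has $\gamma>0$ exactly when its blocks are irreducible.

Given centroids $x=(x_1,\dots,x_k)$, assign each coordinate $i$ to an index $l$ maximizing $x_{li}$. Call the resulting groups $J_1,\dots,J_k$, and set
$$\operatorname{err}(x)=\min_{\pi}\sum_j\frac{q(I_j\setminus J_{\pi(j)})}{q(I_j)},$$
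where $\pi$ ranges over permutations.

**Theorem 4 (stability).** *For every $Q$ and every partition:*

*(a) $0\le\Delta_m\le2\Phi$ for $m\le k$, and $\Delta_m\ge\gamma(m-k)$ for $m>k$.*

*(b) If $\gamma>0$, every $x$ satisfies $\operatorname{err}(x)\le8\,(k-W_Q(x))/\gamma$. In particular, every maximizer satisfies $\operatorname{err}(x)\le16\,\Phi/\gamma$.*

By (a), $k=\max\{m:\Delta_m<\tau\}$ whenever $2\Phi<\tau\le\gamma$. For approximate block models, this supplies theory for choosing $k$, which [FI] raise as an open question.

Theorem 4 also gives consistency. Suppose that $Q$ comes from a model with irreducible blocks, and that estimators $Q_n$ converge weakly to $Q$ in probability. Their first and second moments converge, so their leakage tends to $0$ and their gap tends to $\gamma>0$. A nonzero error is at least $\min_iq_i/\max_jq(I_j)$. Hence the partition is recovered exactly with probability tending to one.

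**Theorem 5 (sample size).** *(a) Let $Q$ be a probability measure, and fix a partition with $\gamma>0$. Let $\widehat Q$ be the empirical law of $n$ independent draws from $Q$. Put $q_*=\min_iq_i$ and $p_n=3d\,e^{-n\gamma q_*/10}$.*

- *For $t>0$, with probability at least $1-p_n-288\,\Phi/(\gamma t)$, every maximizer of $W_{\widehat Q}$ with $k$ centroids has $\operatorname{err}<t$. Here the error is computed with $Q$.*
- *For $0<\tau\le\gamma/3$, with probability at least $1-p_n-4\Phi/\tau$, we have $k=\max\{m:\widehat\Delta_m<\tau\}$.*

*(b) Fix $0<\gamma\le1/2$ and $0<\eta<1$. Consider the laws with $q_i=1/d$, two blocks of size $d/2$, $\Phi=0$ and gap $\gamma$. If $n\le(1-\eta)\,d\ln d/(4\gamma)$, then for every estimator the worst-case probability of recovering the partition tends to $0$ as $d\to\infty$.*

For balanced block models, take $t=1/\max_j|I_j|$ in (a). Exact recovery then needs only $O(\gamma^{-1}d\log d)$ angles, and by (b) no method improves this order.

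**Credit for methods.** Degree normalization and the quantity $\Phi$ come from normalized cuts [SM]. Bounds of the form "cut divided by gap" are known for spectral clustering of graphs [PSZ, MS], which is a different procedure. Weighted squared-cosine clustering also appears in orthogonal nonnegative matrix factorization [PGAG]. The proof of Theorem 5 uses two standard devices from random graph theory: matrix concentration for Laplacians, and counting isolated vertices.

## 3. Proof of Theorem 1

**(a)** Write each centroid as $x_l=\sum_j\sqrt{t_{lj}}\,z_{lj}$, where $z_{lj}\in F_j$ and $\sum_jt_{lj}=1$. Choose independent random centroids $\xi_l$, with $\xi_l=z_{lj}$ with probability $t_{lj}$. For $y\in F_j$, orthogonality of the faces gives
$$\mathbb E(\xi_l\cdot y)^2=t_{lj}(z_{lj}\cdot y)^2=(x_l\cdot y)^2 .$$
A maximum of expectations is at most the expectation of the maximum. Therefore
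$$V(x)\le\mathbb E\,V(\xi).\tag{5}$$
In every outcome of $\xi$, each centroid lies in a face. Among configurations with $m_j$ centroids in $F_j$ for each $j$, the best value is $\sum_jv_j(m_j)$. This proves (a).

**(b)** The first assertion follows directly from (a).

Suppose that (1) is strict for all allocations other than $(1,\dots,1)$, and let $x$ be a maximizer. By (5), every outcome of $\xi$ with positive probability is a maximizer, so it has allocation $(1,\dots,1)$. If $t_{lj},t_{lj'}>0$ for some $j\ne j'$, then two outcomes differing only in $\xi_l$ would have different allocations. So each $x_l$ lies in a face, and the allocation of $x$ is $(1,\dots,1)$.

Conversely, if strictness fails, the maximum in (a) is attained at some other allocation. That allocation leaves a face empty.

**(c)** We first bound $v_j(m)$ in two ways. Let $P$ be the orthogonal projection onto the span of $x_1,\dots,x_m$. Then $\max_l(x_l\cdot y)^2\le\|Py\|_2^2$. By Ky Fan's principle, $\operatorname{tr}(P\Sigma_j)$ is at most the sum of the $m$ largest eigenvalues of $\Sigma_j$. Hence, for $m\ge1$,
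$$v_j(m)-a_j\le(m-1)\lambda_2(\Sigma_j).\tag{6}$$
In particular, $b_j\le\lambda_2(\Sigma_j)\le a_j$.

Next, let $u\in F_j$ be a top eigenvector of $\Sigma_j$, and let $x$ be any unit vector supported on $I_j$, possibly with negative entries. Let $|x|\in F_j$ be its coordinatewise absolute value. Since $|x\cdot y|\le|x|\cdot y$, testing $v_j(2)$ with the pair $(u,|x|)$ gives
$$\int_{F_j}\big[(x\cdot y)^2-(u\cdot y)^2\big]_+\,dH\le b_j.\tag{7}$$
We also have
$$\max_l(x_l\cdot y)^2\le(u\cdot y)^2+\sum_l\big[(x_l\cdot y)^2-(u\cdot y)^2\big]_+ ,$$
so $v_j(m)-a_j\le mb_j$. For $m\ge3$ this gives $v_j(m)-a_j\le\frac32(m-1)b_j$. The same bound holds for $m=1,2$ by definition.

Thus (2) and (6) imply $v_j(m)-a_j\le(m-1)a$ for all $m\ge1$. This also holds for $m=0$, because $a_j\ge a$. Summing over $j$ with $m=m_j$ gives (1).

If $a_l<b_j$, then $l\ne j$, and moving the centroid of block $l$ to block $j$ violates (1). So $a\ge\max_jb_j$ is necessary. For $k=2$ these moves give the only other allocations, so the condition is also sufficient. ∎

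## 4. Proof of Theorem 2

For balanced $H$,
$$1\le a_j\le\sqrt d.\tag{8}$$
For the lower bound, test $\Sigma_j$ on $\mathbf 1_{I_j}$ and use $\int_{F_j}\|y\|_1^2\,dH\ge\int_{F_j}\|y\|_1\,dH=|I_j|$. For the upper bound, each row sum of $\Sigma_j$ is $\int_{F_j}y_i\|y\|_1\,dH\le\sqrt d$.

**(a)** Fix $j$ with $|I_j|\ge2$. Choose orthonormal eigenvectors $u\in F_j$ and $v$, supported on $I_j$, for the two largest eigenvalues of $\Sigma_j$. For $y\in F_j$ write
$$(u\cdot y,\ v\cdot y)=\sigma(\cos\varphi,\sin\varphi),\qquad \sigma\ge0,\quad|\varphi|\le\pi/2 .$$
Let $0<\psi\le\pi/4$ and $x=u\cos\psi+v\sin\psi$. If $\psi\le\varphi\le2\psi$, then $\psi\le2\varphi-\psi\le\pi-\psi$, and so
$$(x\cdot y)^2-(u\cdot y)^2=\sigma^2\sin\psi\,\sin(2\varphi-\psi)\ge\sigma^2\sin^2\psi\ge\tfrac14(v\cdot y)^2 .$$
Apply (7), and repeat with $-v$ in place of $v$. This shows that the region $\psi\le|\varphi|\le2\psi$ contributes at most $8b_j$ to $\lambda_2(\Sigma_j)=\int_{F_j}(v\cdot y)^2dH$.

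Take $\psi=\pi/2^{i+1}$ for $i=1,\dots,L$. On the remaining region, $|\tan\varphi|\le2^{1-L}$. Hence
$$\lambda_2(\Sigma_j)\le8Lb_j+4^{1-L}a_j .$$
Choose $L=1+\lceil\frac14\log_2d\rceil$. By (8), the last term is at most $1\le a$. Success implies $b_j\le a$. Therefore $R\le8L+1\le17+2\log_2d$.

**(b)** Let $f$ and $g$ be the normalized indicators of $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$. Put $u=(f+g)/\sqrt2$, $v=(f-g)/\sqrt2$ and $\varepsilon=1/(4\sqrt n)$. With $U$ uniform on $(0,1)$ and an independent fair sign, define
$$T=\pm\tfrac12\min\{1,\sqrt{\varepsilon/U}\},\qquad\theta=\tfrac12\arcsin T,\qquad Y=u\cos\theta+v\sin\theta .$$
Since $|\theta|\le\pi/12$, the first $2n$ coordinates of $Y$ are positive. Set
$$H=M\cdot\operatorname{law}(Y)+\delta_{e_{2n+1}},\qquad M=\frac{\sqrt{2n}}{\mathbb E\cos\theta}\in[\sqrt n,2\sqrt n].$$
This measure is balanced. Its blocks $\{1,\dots,2n\}$ and $\{2n+1\}$ are irreducible. We have $a_1=M\,\mathbb E\cos^2\theta$, $a=a_2=1$ and $b_2=0$. Moreover,
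$$R=M\,\mathbb E\sin^2\theta\ge\frac M4\,\mathbb ET^2=\frac{M\varepsilon}{16}\Big(1+\ln\frac1\varepsilon\Big)\ge\frac{\ln n}{128}.$$

It remains to bound $b_1$. For an event $B$ of positive probability, put $C_B=\mathbb E[\cos2\theta;B]$ and $S_B=\mathbb E[T;B]$. Note that $C_B\ge\Pr(B)/2$. The top eigenvalue of $\mathbb E[YY^\top;B]$ is
$$\tfrac12\Big(\Pr(B)+\sqrt{C_B^2+S_B^2}\Big)\le\mathbb E[\cos^2\theta;B]+\frac{S_B^2}{2\Pr(B)} .$$
Two centroids split the probability space into cells $B$ and $B^c$, according to which centroid is closer to $Y$. A trivial split gains nothing over $a_1$, so assume $0<p=\Pr(B)\le1/2$. Then $S_{B^c}=-S_B$, and
$$|S_B|\le\int_0^p\tfrac12\sqrt{\varepsilon/s}\,ds=\sqrt{\varepsilon p}.$$
Adding the bounds for the two cells gives $v_1(2)\le a_1+M\varepsilon$. Thus $b_1\le1/2<a$, and Theorem 1(b) applies with strict inequalities.

**(c)** Suppose $|I_j|\le3$. The diagonal entries of $\Sigma_j$ are at most $1$, because $y_i^2\le y_i$. View the off-diagonal part as a $3\times3$ matrix, padding with zeros if needed. It has trace zero and nonnegative determinant, so it has at most one positive eigenvalue. Weyl's inequality and (8) give $\lambda_2(\Sigma_j)\le1\le a$. So (2) holds if all blocks have size at most three.

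Conversely, suppose $\{1,2,3,4\}\subseteq I_1$. Take $f,g$ as in (b) with $n=2$, and let $H=\sqrt2(\delta_f+\delta_g)+\sum_{i>4}\delta_{e_i}$. Then $b_1=\sqrt2>1=a$, so $k$-pc fails. ∎

**Example.** The improvement over [FI] already appears for $d=5$. With $f,g,u$ as above for $n=2$, let
$$H=\alpha(\delta_f+\delta_g)+\beta\delta_u+\delta_{e_5},\qquad\alpha=\tfrac{3\sqrt2}4,\quad\beta=\tfrac12 .$$
This measure is balanced and $R=\alpha>1$, so the theorem of [FI] does not apply. Checking the splits of the three atoms in the first block gives $b_1=\frac12\big(\alpha-\beta+\sqrt{\alpha^2+\beta^2}\big)<0.87$. Since $a=1$ and $b_2=0$, every maximizer has one centroid in each face.

## 5. Proofs of Theorems 4 and 3(a)

Put $N=D^{-1/2}AD^{-1/2}$ and $u_j=D^{1/2}\mathbf 1_{I_j}/\sqrt{q(I_j)}$. The vectors $u_j$ are orthonormal. Let $\Pi$ be the orthogonal projection onto their span.

For $w$ in the simplex and $f\in\mathbb R^d$,
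$$\sum_iw_if_i^2-(f\cdot w)^2=\sum_{i<i'}w_iw_{i'}(f_i-f_{i'})^2\ \ge 0.\tag{9}$$
Take $f=D^{-1/2}x$ and integrate. The right side of (4) equals $\gamma\|x-\Pi x\|_2^2$, so for all $x\in\mathbb R^d$,
$$\|x\|_2^2-x^\top Nx\ge\gamma\|x-\Pi x\|_2^2 .\tag{10}$$
Equivalently, $N\preceq(1-\gamma)\mathrm{Id}+\gamma\Pi$.

**Proof of Theorem 4(a).** Let $P$ be the orthogonal projection onto the span of $x_1,\dots,x_m$. Then
$$W_Q(x)\le\operatorname{tr}(PN)\le(1-\gamma)m+\gamma\min(m,k).$$
This gives both lower bounds on $\Delta_m$.

Now let $m\le k$ and $s_j=\sum_{i\in I_j}w_i$. We have $\sum_{j\le m}s_j\le1$, and $s^3\ge s-2s(1-s)$ on $[0,1]$. Hence
$$\max_{j\le m}(u_j\cdot D^{-1/2}w)^2=\max_{j\le m}\frac{s_j^2}{q(I_j)}\ge\sum_{j\le m}\frac{s_j^3}{q(I_j)}\ge\sum_{j\le m}\frac{s_j-2s_j(1-s_j)}{q(I_j)} .$$
Integrating gives
$$W_Q(u_1,\dots,u_m)\ge m-2\Phi,\tag{11}$$
which is the upper bound on $\Delta_m$. ∎

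**Proof of Theorem 4(b).** Put $\Delta=k-W_Q(x)$, and let $P_l$ be the coordinate projection onto $J_l$. We show that each $x_l$ is close both to the range of $\Pi$ and to the range of $P_l$.

First, $W_Q(x)\le\sum_lx_l^\top Nx_l$, so (10) gives
$$\sum_l\|x_l-\Pi x_l\|_2^2\le\Delta/\gamma.\tag{12}$$
Second, (9) gives
$$\max_l(x_l\cdot D^{-1/2}w)^2\le\sum_i\frac{w_i}{q_i}\max_lx_{li}^2 .$$
Integrating, $W_Q(x)\le\sum_i\max_lx_{li}^2=\sum_l\|P_lx_l\|_2^2$. Hence
$$\sum_l\|x_l-P_lx_l\|_2^2\le\Delta.\tag{13}$$

Put $\theta_{lj}=q(J_l\cap I_j)/q(I_j)$ and $\theta_l=\max_j\theta_{lj}$. For fixed $l$, the vectors $P_lu_j$ are orthogonal and have squared norms $\theta_{lj}$. So $P_l\Pi$ has operator norm $\sqrt{\theta_l}$.

Define $\alpha_l,\beta_l\in[0,\pi/2]$ by $\sin\alpha_l=\|x_l-\Pi x_l\|_2$ and $\sin\beta_l=\|x_l-P_lx_l\|_2$. We claim that
$$\sqrt{1-\theta_l}\le\sin\alpha_l+\sin\beta_l .$$
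If $\alpha_l+\beta_l\ge\pi/2$, the right side is at least $1$. Otherwise $\Pi x_l$ and $P_lx_l$ are nonzero and make an angle of at most $\alpha_l+\beta_l$. Then $\sqrt{\theta_l}\ge\cos(\alpha_l+\beta_l)$, which implies the claim.

With (12) and (13), the claim gives
$$\sum_l(1-\theta_l)\le2\Delta/\gamma+2\Delta\le4\Delta/\gamma .$$
Match each $l$ with $\theta_l>1/2$ to an index $j$ attaining $\theta_l$. These indices are distinct, because $\sum_l\theta_{lj}=1$ for each $j$. Complete the matching arbitrarily. Each matched pair $(l,j)$ satisfies $1-\theta_{lj}\le2(1-\theta_l)$. Therefore $\operatorname{err}(x)\le8\Delta/\gamma$. For a maximizer, $\Delta\le2\Phi$ by (11). ∎

**Proof of Theorem 3(a).** Use the measure $Q$ associated with $H$ in Section 2, so that $D=\mathrm{Id}$ and $\Phi=0$. By Theorem 4(a) and (11), the maximum is $k$ and is attained at $(u_1,\dots,u_k)$.

If the blocks are irreducible, then $\gamma>0$. Any maximizer has $\Delta=0$, so its groups $J_l$ are the blocks in some order. By (12) and (13), $x_l$ lies in the range of $\Pi$ and is supported on $J_l$. As a nonnegative unit vector, it equals the corresponding $u_j$. ∎

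## 6. Proof of Theorem 3(b)

**Step 1: irreducibility can be dropped.** Given any balanced two-block model $H$, let $u_1,u_2$ be the normalized indicators of its blocks. For $0<\varepsilon<1$, the measure
$$(1-\varepsilon)H+\varepsilon\sum_j\sqrt{|I_j|}\,\delta_{u_j}$$
is balanced and has irreducible blocks. Its objective converges uniformly to that of $H$ as $\varepsilon\to0$. Since $F_1\times F_2$ is compact, $H$ also has a maximizer in $F_1\times F_2$.

**Step 2: all balanced measures have the same one-centroid value.** For a balanced $G$ in any dimension, put $\omega(G)=\max_x\int\rho(x,y)\,dG$. Write $G\oplus G'$ for the sum of two measures placed on disjoint sets of coordinates.

By Step 1 and $r(0)=0$, the optimal two-centroid value of $G\oplus G'$ is $\omega(G)+\omega(G')$. Splitting $G\oplus G\oplus G'$ into two blocks in two ways gives
$$\omega(G)+\omega(G\oplus G')=\omega(G')+\omega(G\oplus G).\tag{14}$$

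Let $\omega_n$ be the value of $\omega$ on the sum of $n$ disjoint copies of $G$. By (14), $\omega_{n+1}-\omega_n=\omega_2-\omega_1$ for all $n$. For any $\eta\in(0,1)$, a unit vector has norm greater than $\eta$ on at most $\eta^{-2}$ of the copies. Hence
$$0\le\omega_n\le\big(\eta^{-2}+n\,r(\eta)\big)\int h\,dG .$$
Since $r(\eta)\to0$ as $\eta\to0$, we get $\omega_n/n\to0$. This forces $\omega_2=\omega_1$.

Now (14) gives $\omega(G\oplus G')=\omega(G')$, and by symmetry this also equals $\omega(G)$. So $\omega$ is constant. Its value in dimension one is $1$, so $\omega\equiv1$.

**Step 3: identifying the reward.** Fix a dimension $n$, and put $u=\mathbf 1/\sqrt n$ and $G_0=\sqrt n\,\delta_u$. Let $G$ be any balanced measure in this dimension.

An optimal centroid for $(G+G_0)/2$ has value $1$. Its values for $G$ and for $G_0$ are each at most $1$, so both equal $1$. The only optimal centroid for $G_0$ is $u$. Therefore
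$$\int\rho(u,y)\,dG=1\quad\text{for every balanced }G .$$
Taking $G=\sum_i\delta_{e_i}$ gives $r(1/\sqrt n)=1/n$. Taking $G=\delta_y+\sum_i(1-y_i)\delta_{e_i}$ then gives
$$h(y)\,r\big(\|y\|_1/\sqrt n\big)=\|y\|_1/n.\tag{15}$$

Let $y$ be the normalized indicator of $l$ coordinates. With $n=l$, (15) gives $h(y)=1/\sqrt l$. With any $n\ge l$, it then gives $r(\sqrt{l/n})=l/n$. By continuity, $r(t)=t^2$. Substituting in (15) gives $h(y)=1/\|y\|_1$ for all $y$. ∎

## 7. Proof of Theorem 5

We use the following case of the matrix Chernoff inequality [T, Theorem 1.1]. Let $Z_1,\dots,Z_n$ be independent positive semidefinite matrices of order at most $d$ and norm at most $K$. Put $\mu=\lambda_{\min}(\sum_s\mathbb EZ_s)$. Then
$$\Pr\Big(\lambda_{\min}\Big(\sum_sZ_s\Big)\le\mu/2\Big)\le d\,e^{-\mu/(8K)} .$$

**(a)** Let $L(w)$ be the matrix of the quadratic form
$$f\mapsto\sum_j\sum_{i<i'\text{ in }I_j}w_iw_{i'}(f_i-f_{i'})^2 .$$
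By (9), $0\preceq L(w)\preceq\operatorname{diag}(w)$. For the sample points $w^{(s)}$, put $Z_s=D^{-1/2}L(w^{(s)})D^{-1/2}$. These matrices vanish on the range of $\Pi$. On its orthogonal complement they have norm at most $1/q_*$, and $\mathbb EZ_s\succeq\gamma\,\mathrm{Id}$ there by (4).

Apply matrix Chernoff on that complement; if the complement is trivial, there is nothing to prove. Except with probability $d\,e^{-n\gamma q_*/8}$, inequality (4) holds with $\widehat A$ in place of $A$ and $\gamma/2$ in place of $\gamma$.

By the scalar Chernoff bounds, $q_i/2\le\widehat q_i\le3q_i/2$ for all $i$, except with probability $2d\,e^{-nq_*/10}$.

Let $\mathcal G$ be the event that both conclusions hold, so $\Pr(\mathcal G^c)\le p_n$. On $\mathcal G$, the objective $W_{\widehat Q}$ is defined and $\widehat\gamma\ge\gamma/3$. Also on $\mathcal G$, the error computed with $Q$ is at most three times the error computed with $\widehat Q$. Since $\mathbb E\widehat A=A$,
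$$\mathbb E[\widehat\Phi;\mathcal G]\le2\Phi .$$

Now apply Theorem 4 to $\widehat Q$ on $\mathcal G$. Every maximizer has $\operatorname{err}\le144\,\widehat\Phi/\gamma$. Moreover, $\widehat\Delta_k\le2\widehat\Phi$, and $\widehat\Delta_m\ge\gamma/3\ge\tau$ for $m>k$. Both assertions follow from Markov's inequality.

**(b)** Write $d=2s$, and draw the partition uniformly among all partitions into two equal blocks. Given the partition, generate each $w$ as follows.

- With probability $1-2\gamma$, let $w=e_i$ for a uniform $i$.
- Otherwise, choose a uniform block and independent uniform $i,i'$ in it, and let $w=(e_i+e_{i'})/2$.

Then $q_i=1/d$ and $\Phi=0$. Each unordered pair of distinct coordinates in a block appears with probability $p'=2\gamma/s^2$. So $A_{ii'}=\gamma/(2s^2)$ for such pairs, and (4) is an equality. The gap is therefore $\gamma$.

Call a coordinate *isolated* if it belongs to no observed pair of distinct coordinates. Let $X_j$ be the number of isolated coordinates in block $j$. One draw pairs a given coordinate with probability $p=(s-1)p'\le4\gamma/d$. Hence $np\le(1-\eta)\ln d$, and
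$$\mathbb EX_j=s(1-p)^n\to\infty .$$
Two given coordinates of a block are both isolated with probability
$$(1-2p+p')^n\le(1-p)^{2n}\exp\!\big(np'/(1-p)^2\big),$$
and $np'\to0$. So $\operatorname{Var}X_j=o((\mathbb EX_j)^2)$, and $X_1,X_2\to\infty$ in probability.

The posterior is uniform on the equal bipartitions that separate no observed pair. For $s\ge3$ there are at least $1+X_1X_2$ of these: the true partition, and those obtained by exchanging one isolated coordinate from each block. Any estimator therefore has average success probability at most $\mathbb E(1+X_1X_2)^{-1}$, which tends to $0$. ∎

## 8. Scope

Theorem 4 allows overlapping faces. The exact conclusion "one centroid in each maximal face", however, cannot hold for all overlapping models. This applies to every continuous reward with $\rho(x,y)<\rho(y,y)$ for $x\ne y$.

To see this, let $H_0$ be the balanced measure with atoms $(3,4,0,0)/5$, $(4,3,0,0)/5$ and $(0,0,1,1)/\sqrt2$. Let $H_1=\delta_{e_1}+\sqrt2\,\delta_{(0,1,1,0)/\sqrt2}+\delta_{e_4}$. The mixture $(1-\varepsilon)H_0+\varepsilon H_1$ has maximal faces $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$. As $\varepsilon\to0$, its optimal triples converge to the three atoms of $H_0$. For small $\varepsilon$, no centroid lies in the face $\{2,3\}$.

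The results concern maximizers and near-maximizers. They do not show that the iterative algorithm finds one. Theorem 5 assumes independent angles, so it does not cover rank-standardized margins, although the consistency statement after Theorem 4 applies to any weakly consistent estimator. The numerical constants, including $3/2$, are not claimed to be optimal.
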